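\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{exam}{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}\newcommand{\bc}{\mathbf c}
\newcommand{\fa}{\mathfrak a}\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}\newcommand{\fP}{\mathfrak P}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
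\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\Wa}{\widehat W}\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\rO}{\mathrm O}\newcommand{\Lo}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\re}{Re}

\title{Translation functors for trigonometric double affine Hecke algebras: arbitrary coefficients and perversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that translation functors between complex trigonometric double affine Hecke algebras are derived equivalences, and expected them to be perverse. We define these functors over any commutative ring and for any value of the quantisation parameter. We show that translation by $d$ is a derived equivalence if and only if the order of an explicit reflection subgroup $W_d$ of the Weyl group is invertible. We also prove that the wall-crossing functors are perverse. Both results come from cellular resolutions, which exist for the chamber category of any quantised Coulomb branch.
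\end{abstract}

\section*{Introduction}

\subsection*{Trigonometric double affine Hecke algebras}
Fix an irreducible root system $R$ of rank $r$, possibly non-reduced, with Weyl group $W$. Its trigonometric double affine Hecke algebra (DAHA) depends on a quantisation parameter $\delta$ and on one parameter $c_*$ for each orbit $*\in R/W$. These parameters may be given arbitrary values in a commutative ring $k$; in type $BC$, a value of $\delta/2$ is part of the datum. We write $\bH_c$ for the resulting $k$-algebra. The integral form that we use, based on the root lattice, is described in \S\ref{ss:daha}.

Let $d\in\fP_\ZZ=\mathrm{Map}(R/W,\ZZ)$ and put $c'=c-\delta d$. For $k=\CC$ and $\delta=1$, Liu \cite{Liu} constructed an $(\bH_{c'},\bH_c)$-bimodule $\bB^{\langle d\rangle}_c$ and proved that the \emph{translation functor}
\[
T_d=\bB^{\langle d\rangle}_c\Lo_{\bH_c}-\;:\ \Db(\bH_c\text{-Mod})\longrightarrow\Db(\bH_{c'}\text{-Mod})
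\]
is an equivalence. He also showed that it respects the blocks $\rO_\lambda(\bH_c)$ of integrable modules, their supports and the algebraic Knizhnik--Zamolodchikov functors. He remarks that his arguments carry over to fields of characteristic zero, and he ends with the expectation that the equivalences are perverse.

\subsection*{Derived equivalences}
The bimodule turns out to be defined over $\ZZ$, so $T_d$ makes sense for all $k$, $\delta$ and $c$. Our first result decides in every case whether it is an equivalence. Let $W_d\subseteq W$ be the subgroup generated by the reflections $s_\alpha$ with $d_\alpha\neq0$.

\begin{theointro}\label{thA}
Let $k$ be any commutative ring, with any values of $\delta$ and $c$. The following conditions are equivalent:
\begin{enumerate}
\item the integer $|W_d|$ is invertible in $k$;
\item $T_d$ is an equivalence of bounded derived categories;
\item $\bB^{\langle d\rangle}_c$ has finite flat dimension as a right $\bH_c$-module.
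\end{enumerate}
When they hold, $\bB^{\langle d\rangle}_c$ has on either side a resolution of length at most $r$ by finitely generated projective modules, and $T_d$ is a composite of perverse equivalences.
\end{theointro}

This includes positive characteristic, the classical level $\delta=0$, and the family in which the parameters are indeterminates. For $\delta=c=0$ one obtains derived autoequivalences of $k[T^\vee\times\mathfrak h]\rtimes W$, where $T^\vee$ is the dual torus, whether or not $(T^\vee\times\mathfrak h)/W$ has a symplectic resolution.

\subsection*{Perversity}
Now let $k=\CC$ and $\delta=1$. Liu attaches to $c$ a central hyperplane arrangement in $\fP_\RR$, recalled in \S\ref{ss:cch}, whose regions are the \emph{$c$-chambers}. Two of them, $U$ and $U'$, are \emph{opposite} if there are $e,v\in\fP_\RR$ with $e+tv\in U$ and $e-tv\in U'$ for all small $t>0$. Adjacent chambers are opposite, and so are \emph{antipodal} chambers $U$ and $-U$.

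\begin{theointro}\label{thB}
Suppose that $\re c$ and $\re c'$ lie in opposite $c$-chambers. There are chains of idempotent two-sided ideals
\[
0=\mathbf J_0\subseteq\dots\subseteq\mathbf J_{r+1}=\bH_c,\qquad 0=\mathbf J'_0\subseteq\dots\subseteq\mathbf J'_{r+1}=\bH_{c'}
\]
such that $T_d$ is perverse, with shift $j$ on the $j$-th layer, for the filtrations by the categories of modules killed by $\mathbf J_j$ and $\mathbf J'_j$. The same holds for its restriction to each $\Db(\rO_\lambda(\bH_c))$.

If the two chambers are antipodal, an integrable module is killed by $\mathbf J_j$ (respectively $\mathbf J'_j$) if and only if its support in $T^\vee/W$ has dimension at most $r-j$.
\end{theointro}

\begin{exam}
In type $A_1$ with $d\ne0$, the functor $T_d$ is an equivalence exactly when $2\in k^\times$. For $k=\CC$, $\delta=1$, $c=1/2$ and $d=1$, it shifts finite-dimensional modules by one, and it is exact modulo such modules. In type $BC_n$, if $d$ vanishes on the roots $\pm\epsilon_i\pm\epsilon_j$, then $W_d$ is a $2$-group, so every odd characteristic is allowed whatever $n$ is.
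\end{exam}

\subsection*{Coulomb branches and earlier work}
For rational Cherednik algebras and quantised symplectic resolutions over $\CC$, perversity of wall-crossing is due to Losev \cite{Lo1,Lo2}, see also \cite{BL}. The statement of Theorem~\ref{thB} is modelled on these results. Their proofs, like that of \cite{Liu}, use Harish-Chandra bimodules and generic complex parameters.

The category of chambers in which we work is due to Webster \cite{We1,We2} and Liu. Webster obtains wall-crossing equivalences for Coulomb branches \cite{BFN} which admit a BFN resolution, in zero or large characteristic. For quiver gauge theories he conjectures that they exist over every coefficient ring \cite[Conjecture 6.23]{We3}. We prove this for the algebraic model of the category of an arbitrary gauge theory, see Remark~\ref{r:coulomb}.

Our complexes are a noncommutative variant of the cellular resolutions of \cite{BS,NPS}, and we attach chambers to cells as in the Salvetti complex \cite{Sal}. Resolutions supported on a Coxeter complex were used for affine Hecke algebras in \cite{OpS}, and together with the Frobenius property of the local algebras in \cite{OlS}. The pairing of \S\ref{ss:local} is that of \cite[\S4.3]{Liu}.

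\subsection*{Strategy of the proof}
\begin{enumerate}
\item The algebra $\bH_c$ is the endomorphism ring of a chamber in an arrangement on a space fibred over $\fP_\RR$. After passing to the length filtration, composition of morphisms only records whether distances add up.
\item In this graded category, any chamber has a finite resolution by the chambers of a generic fibre. It is supported on a polytope, and its exactness follows from convexity.
\item The resolution lifts to the original category. It shows that the bimodule between two generic fibres is tilting, and it computes wall-crossings explicitly.
\item The fibres that give DAHAs are not generic. We show that they are Morita equivalent to nearby generic fibres when $|W_d|$ is invertible, and we find an obstruction otherwise.
\end{enumerate}

\subsection*{Organisation}
Section~\ref{s:cells} contains the convex geometry. Section~\ref{s:cat} proves equivalence and perversity for abstract chamber categories. Section~\ref{s:A} constructs the integral form of Liu's category. Theorems~\ref{thA} and~\ref{thB} are proved in Sections~\ref{s:equiv} and~\ref{s:perv}. The equivalence theorem of \cite{Liu} is used only to restrict Theorem~\ref{thB} to integrable modules.

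\section{Chambers and cellular complexes}\label{s:cells}
This section concerns real hyperplane arrangements only.

\subsection{Chambers and walls}
Let $\ff$ and $E$ be finite-dimensional real affine spaces, let $V$ be the space of translations of $E$, and put $r=\dim E$. We set $\fa=\ff\times E$ and $\fa_\eta=\{\eta\}\times E$ for $\eta\in\ff$. Let $\cH$ be a locally finite family of affine hyperplanes in $\fa$ with finitely many directions. Repetitions are allowed and are counted.

The components of the complement of $\cH$ are the \emph{chambers}, and $\Ch_\eta$ is the set of those which meet $\fa_\eta$. For points or chambers $A$ and $B$, let $\Sep(A,B)$ be the set of members of $\cH$ having $A$ and $B$ strictly on opposite sides. Put $\ell(C,D)=\#\Sep(C,D)$. For a point $x$ and a chamber $C$, let $x\circ C$ be the chamber containing $x+\varepsilon(y-x)$ for $y\in C$ and small $\varepsilon>0$. Thus $\Sep(x\circ C,C)=\Sep(x,C)$.

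A \emph{circuit} is a subfamily of $\cH$ with equations $h_i$ whose gradients along $V$ form a minimal linearly dependent family. The linear relation gives a function $\mu=\sum a_ih_i$ of $\eta$ alone, unique up to a scalar. If $\mu$ is not constant, its zero locus in $\ff$ is a \emph{wall}. A point of $\ff$ lying on no wall is \emph{generic}.

\begin{lemm}\label{l:farkas}
\leavevmode
\begin{enumerate}
\item Let $\Pi\neq\emptyset$ be an intersection of open half-spaces bounded by members of $\cH$. If $\Pi$ misses $\fa_\eta$, some of these members form a circuit whose function $\mu$, suitably normalised, is positive on $\Pi$ and satisfies $\mu(\eta)\le0$.
\item If the segment $(\eta_0,\eta]$ meets no wall, then $\Ch_\xi$ is constant for $\xi\in(\eta_0,\eta]$, and the closure of every $C\in\Ch_\eta$ meets $\fa_{\eta_0}$.
\item If $\eta$ is generic, then $x\circ C\in\Ch_\eta$ for every $x\in\fa_\eta$ and every chamber $C$.
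\end{enumerate}
\end{lemm}
\begin{proof}
(i) Finitely many inequalities $h_i>0$ define $\Pi$. By Motzkin's transposition theorem \cite[Chapter 7]{Sch}, some combination $\sum a_ih_i$ with $a_i\ge0$, not all zero, is constant and non-positive on $\fa_\eta$. The cone of non-negative relations among the gradients is generated by relations supported on circuits. One of these has the required sign at $\eta$.

(ii) The first assertion follows from (i). The second holds because $\overline C$ is a polyhedron, so its image in $\ff$ is closed.

(iii) Let $\Pi$ be the intersection of the open half-spaces which contain $C$ and are bounded by members through $x$. If $\Pi$ missed $\fa_\eta$, the function $\mu$ of (i) would be positive on $C$ and zero at $\eta$, so $\eta$ would lie on a wall. Hence there is $y\in\Pi\cap\fa_\eta$, and $x+\varepsilon(y-x)\in x\circ C$ for small $\varepsilon>0$.
\end{proof}

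\subsection{The nil-category}
Let $\cN$ be the graded $\ZZ$-linear category whose objects are the chambers, with $\cN(C,D)=\ZZ\tau_{C,D}$ in degree $\ell(C,D)$ and
\[
\tau_{D,D'}\tau_{C,D}=\begin{cases}\tau_{C,D'}&\text{if }\Sep(C,D)\cap\Sep(D,D')=\emptyset,\\0&\text{otherwise.}\end{cases}
\]

\subsection{Cellular complexes}\label{ss:cell}
Fix $\eta\in\ff$ and a chamber $C$. For $\cS\subseteq\cH$, let $\Pi(\cS)$ be the intersection of the closed half-spaces which contain $C$ and are bounded by members of $\cS$. A convex polytope $K\subset\fa_\eta$ is \emph{adapted to $C$} if it meets every $\Pi(\cS)$ that meets $\fa_\eta$.

\begin{lemm}\label{l:adapted}
Adapted polytopes exist.
\end{lemm}
\begin{proof}
Pick $y\in C$. The parallels through $y$ to the members of $\cH$ cut $\fa$ into finitely many closed cones $\Delta$. By the Minkowski--Weyl theorem, each non-empty $\Delta\cap\fa_\eta$ is the sum of a polytope $K_\Delta$ and the cone $(\Delta-y)\cap V$. Let $K$ be the convex hull of the $K_\Delta$.

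Given $z\in\Pi(\cS)\cap\fa_\eta$, choose $\Delta\ni z$ and write $z=z'+u$ with $z'\in K_\Delta$ and $u\in\Delta-y$. For any equation $h$ of a member of $\cH$, the value $h(z')$ lies between $h(y)$ and $h(z)$. Hence $z'\in\Pi(\cS)\cap K$.
\end{proof}

Let $K$ be adapted to $C$. The faces of $K$ and the hyperplanes of $\cH$ subdivide $K$ into finitely many relatively open convex cells $\sigma$. Put $C_\sigma=x\circ C$ for any $x\in\sigma$. Add an empty cell of dimension $-1$ with $C_\emptyset=C$, and let $[\sigma:\sigma']$ be the incidence numbers of the augmented cellular chain complex.

If $\sigma'$ is a face of $\sigma$, then $\Sep(C_{\sigma'},C)\subseteq\Sep(C_\sigma,C)$. Consequently $\tau_{C_{\sigma'},C_{\sigma''}}\tau_{C_\sigma,C_{\sigma'}}=\tau_{C_\sigma,C_{\sigma''}}$ for a chain of faces. We obtain a complex of formal direct sums
\[
\bar P_i=\bigoplus_{\dim\sigma=i}C_\sigma\quad(i\ge-1),\qquad \bar\partial=\big([\sigma:\sigma']\,\tau_{C_\sigma,C_{\sigma'}}\big).
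\]
The differential is homogeneous if the summand $C_\sigma$ is placed in degree $n_\sigma=\ell(C_\sigma,C)$.

\begin{lemm}\label{l:acyclic}
Let $D$ be a chamber.
\begin{enumerate}
\item If $\Pi(\cH\setminus\Sep(C,D))$ meets $\fa_\eta$, the complex $\cN(D,\bar P_\bullet)$ is contractible.
\item If $\Pi(\Sep(C,D))$ meets $\fa_\eta$, the complex $\cN(\bar P_\bullet,D)$ is contractible.
\end{enumerate}
\end{lemm}
\begin{proof}
For $\cS\subseteq\cH$, put $\Sigma(\sigma)=\Sep(C_\sigma,C)\cap\cS$. Let $L(\cS)$ be the complex obtained from the augmented chain complex of $K$ by keeping only the incidences with $\Sigma(\sigma)=\Sigma(\sigma')$.

Let $\sigma'$ be a face of $\sigma$. A hyperplane in $\Sep(C_\sigma,C_{\sigma'})$ has $C_{\sigma'}$ and $C$ on the same side. So it separates $D$ from $C_\sigma$ exactly when it is not in $\Sep(C,D)$, and it separates $D$ from $C_{\sigma'}$ exactly when it is in $\Sep(C,D)$. It follows that the complex in (i) is $L(\cH\setminus\Sep(C,D))$, and that the complex in (ii) is dual to $L(\Sep(C,D))$. These are finite complexes of free abelian groups. It therefore suffices to show that $L(\cS)$ is acyclic when $K$ meets $\Pi(\cS)$.

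Write $L(\cS)=\bigoplus_\Sigma L_\Sigma$ according to the value of $\Sigma(\sigma)$. For a finite $\Sigma\subseteq\cS$, the cells with $\Sigma(\sigma)\subseteq\Sigma$ subdivide the convex polytope $K\cap\Pi(\cS\setminus\Sigma)$, which is non-empty. Its augmented chain complex is acyclic, and it has a filtration with subquotients $L_{\Sigma'}$, $\Sigma'\subseteq\Sigma$. By induction on $\#\Sigma$, every $L_\Sigma$ is acyclic.
\end{proof}

\section{Chamber categories}\label{s:cat}
We now transfer these complexes to filtered deformations of $\cN$.

\subsection{Definition}\label{ss:def}
Let $\Gamma$ be a group which acts affinely on $E$, trivially on $\ff$, and permutes $\cH$. Let $\Gamma$ also act on a commutative ring $S$. The graded category $(S\otimes\cN)\rtimes\Gamma$ has the chambers as objects and has hom-spaces $\bigoplus_{w\in\Gamma}S\,\tau_{wC,D}\,w$. Its composition is determined by the rules that $S$ commutes with the $\tau$'s, that $wf=w(f)w$, and that $w\tau_{C,D}=\tau_{wC,wD}w$.

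\begin{defi}
A \emph{chamber category} is a $\ZZ$-linear category $\bA$ whose objects are the chambers, together with an exhaustive multiplicative filtration $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ of its hom-spaces and an isomorphism $\gr\bA\cong(S\otimes\cN)\rtimes\Gamma$.
\end{defi}

The class of a morphism in $\gr\bA$ is its \emph{symbol}. The opposite of a chamber category is again one, via $f\tau_{wC,D}w\mapsto w^{-1}\tau_{D,wC}f$. Suppose that $\ff'\subseteq\ff$ is an affine subspace and that no member of $\cH$ contains $\ff'\times E$. Then the chambers meeting $\ff'\times E$ form a chamber category for the induced family of hyperplanes. This is why we allow repetitions.

Let $\bA_\eta$ be the full subcategory on $\Ch_\eta$. A module is a covariant additive functor to abelian groups. Define
\[
T_{\eta'\leftarrow\eta}:\mathrm D(\bA_\eta)\to\mathrm D(\bA_{\eta'}),\qquad (T_{\eta'\leftarrow\eta}M)(C)=\bA(-,C)\Lo_{\bA_\eta}M.
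\]
Let $\langle\Ch_\eta\rangle$ be the category of retracts of finite direct sums of objects of $\Ch_\eta$, formed in the idempotent-complete additive envelope of $\bA$. Modules extend uniquely to $\langle\Ch_\eta\rangle$. Hence $T_{\eta'\leftarrow\eta}$ depends only on $\langle\Ch_\eta\rangle$ and $\langle\Ch_{\eta'}\rangle$.

\subsection{Resolutions}
\begin{prop}\label{p:res}
Let $\eta$ be generic and let $K\subset\fa_\eta$ be adapted to a chamber $C$. Then $\bar P_\bullet$ lifts to a complex $P_\bullet$ in $\bA$ with the same terms. The components of its differential lie in $F_{n_\sigma-n_{\sigma'}}\bA(C_\sigma,C_{\sigma'})$, and the $P_i$ with $i\ge0$ are finite sums of objects of $\Ch_\eta$. Moreover:
\begin{enumerate}
\item $\bA(D,P_\bullet)$ is exact if $\Pi(\cH\setminus\Sep(C,wD))$ meets $\fa_\eta$ for all $w\in\Gamma$, and in particular if $D\in\Ch_\eta$;
\item $\bA(P_\bullet,D)$ is exact if $C$ and $D$ meet a common fibre.
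\end{enumerate}
\end{prop}
\begin{proof}
The assertion on the terms is Lemma~\ref{l:farkas}(iii). We have
\[
\gr\bA(D,\bar P_\bullet)\cong\bigoplus_wS\otimes\cN(wD,\bar P_\bullet),\qquad \gr\bA(\bar P_\bullet,D)\cong\bigoplus_wS\otimes\cN(\bar P_\bullet,wD).
\]
Under the hypothesis of (i), the first complex is exact by Lemma~\ref{l:acyclic}(i).

Under the hypothesis of (ii), pick $y\in C$ and $y'\in wD$ in one fibre. An equation of a member of $\Sep(C,wD)$ which is positive on $C$ increases strictly along $y-y'\in V$. There are finitely many such members, so $\Pi(\Sep(C,wD))$ meets every fibre. The second complex is then exact by Lemma~\ref{l:acyclic}(ii). All filtrations are exhaustive and bounded below, so (i) and (ii) hold for any lift $P_\bullet$.

To construct a lift, choose any lift $\partial_0$ of $\bar\partial_0$ and put $\partial_{-1}=0$. Suppose that $\partial_0,\dots,\partial_i$ have been lifted and that consecutive composites vanish. Let $D\in\Ch_\eta$. Exactness of the graded complex and induction on $n$ show that every element of $F_n\bA(D,P_{i-1})$ killed by $\partial_{i-1}$ lies in $\partial_iF_n\bA(D,P_i)$.

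Now let $\sigma$ be an $(i+1)$-cell, and let $a\in F_{n_\sigma}\bA(C_\sigma,P_i)$ lift the restriction of $\bar\partial_{i+1}$ to $C_\sigma$. Then $\partial_ia$ is a cycle in $F_{n_\sigma-1}$, so $\partial_ia=\partial_ia'$ for some $a'\in F_{n_\sigma-1}$. Define $\partial_{i+1}$ on $C_\sigma$ to be $a-a'$.
\end{proof}

\subsection{Derived equivalences}
\begin{theo}\label{t:equiv}
Let $\bA$ be a chamber category and let $\eta,\eta',\eta''$ be generic.
\begin{enumerate}
\item The functor $T_{\eta'\leftarrow\eta}$ is an equivalence of derived categories, bounded or unbounded. For any chamber $C$, the restrictions of $\bA(-,C)$ and $\bA(C,-)$ to $\bA_\eta$ have resolutions of length at most $r$ by finitely generated projectives.
\item If no wall separates $\eta'$ from both $\eta$ and $\eta''$, composition induces an isomorphism $T_{\eta''\leftarrow\eta'}T_{\eta'\leftarrow\eta}\cong T_{\eta''\leftarrow\eta}$.
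\end{enumerate}
\end{theo}
\begin{proof}
(i) The resolutions are given by Lemma~\ref{l:adapted} and Proposition~\ref{p:res}(i), applied to $\bA$ and to $\bA^{\mathrm{op}}$.

The functor $T=T_{\eta'\leftarrow\eta}$ preserves direct sums. It sends the compact generator $\bA(D,-)$, for $D\in\Ch_\eta$, to the restriction of $\bA(D,-)$ to $\bA_{\eta'}$, which is compact. Proposition~\ref{p:res}(ii), applied to $\bA^{\mathrm{op}}$ and the fibre over $\eta'$, gives
\[
\bA(D',D)\xrightarrow{\ \sim\ }\mathrm{RHom}_{\bA_{\eta'}}\big(\bA(D,-),\bA(D',-)\big)\qquad(D,D'\in\Ch_\eta).
\]
So $T$ is fully faithful.

For $C\in\Ch_{\eta'}$, take the complex $P_\bullet$ attached to $C$ and $\eta$. By Proposition~\ref{p:res}(ii), $T$ sends the complex of projectives $\bA(P_{\ge0},-)$ to $\bA(C,-)$. The essential image of $T$ is thus a localising subcategory containing a set of generators, and $T$ is an equivalence. By the bound on the resolutions, $T$ and its right adjoint have finite amplitude. So they preserve bounded complexes.

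(ii) Let $D\in\Ch_\eta$ and $C\in\Ch_{\eta''}$, and let $P_\bullet$ be attached to $C$ and $\eta'$. Applied to $\bA(D,-)$ and evaluated at $C$, the natural transformation is the map $\bA(D,P_{\ge0})\to\bA(D,C)$. The intersection of the open half-spaces of $\cH$ containing both $C$ and $wD$ meets $\fa_\eta$ and $\fa_{\eta''}$. By Lemma~\ref{l:farkas}(i) it meets $\fa_{\eta'}$. So Proposition~\ref{p:res}(i) applies.
\end{proof}

\subsection{Perversity}\label{ss:perv}
Let $\cC=\cC_0\supseteq\dots\supseteq\cC_{r+1}=0$ be a chain of Serre subcategories of an abelian category, and let $\cC'_\bullet$ be another such chain. An equivalence $T:\Db(\cC)\to\Db(\cC')$ is \emph{perverse}, with shift $j$ on the $j$-th layer, if for every $j$ it restricts to an equivalence $\Db_{\cC_j}(\cC)\to\Db_{\cC'_j}(\cC')$ and $T[-j]$ induces an equivalence $\cC_j/\cC_{j+1}\to\cC'_j/\cC'_{j+1}$ \cite{CR}.

Let $\eta_0$ be the midpoint of $\eta_+$ and $\eta_-$, and assume that the segments $(\eta_0,\eta_\pm]$ meet no wall. For $C\in\Ch_{\eta_\pm}$, the polyhedron $\overline C\cap\fa_{\eta_0}$ is non-empty by Lemma~\ref{l:farkas}(ii). Let $j(C)$ be its codimension in $\fa_{\eta_0}$.

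Choose $x$ in the relative interior of this polyhedron. Let $\cH_x$ be the set of members of $\cH$ through $x$, and let $V_0\subseteq V$ be the largest subspace parallel to all of them. Every member of $\cH_x$ supports $\overline C$, and so contains $\overline C\cap\fa_{\eta_0}$. Therefore $\overline C\cap\fa_{\eta_0}$ coincides with $x+V_0$ near $x$, and $j(C)=\operatorname{codim}V_0$.

Let $C^\dagger$ be the chamber with $\Sep(C,C^\dagger)=\cH_x$. Near $x$ it is the image of $C$ under the point reflection in $x$. Both $\overline C$ and $\overline{C^\dagger}$ meet $\fa_{\eta_0}$ in the closure of the facet containing $x$. Thus $C\mapsto C^\dagger$ is a bijection $\Ch_{\eta_-}\to\Ch_{\eta_+}$ which preserves $j$.

Let $\cC^\pm_j$ be the Serre subcategory of $\bA_{\eta_\pm}$-modules which vanish on all $D$ with $j(D)<j$.

\begin{theo}\label{t:perv}
Put $T=T_{\eta_-\leftarrow\eta_+}$. For $M\in\cC^+_j$ and $C\in\Ch_{\eta_-}$ we have
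\begin{equation}\label{e:perv}
(TM)(C)\cong\begin{cases}0&\text{if }j(C)<j,\\ M(C^\dagger)[j]&\text{if }j(C)=j.\end{cases}
\end{equation}
The equivalence $T$ is perverse for the filtrations $\cC^+_\bullet$ and $\cC^-_\bullet$, with shift $j$ on the $j$-th layer.
\end{theo}
\begin{proof}
Take $x$, $\cH_x$ and $V_0$ as above for the chamber $C$. Choose $q\in C^\dagger\cap\fa_{\eta_+}$ and a complement $V_1$ to $V_0$ in $V$. The family $\cH_x$ induces an essential arrangement on $L=q+V_1$. Let $K$ be the convex hull of its vertices; if $V_1=0$, this means $K=\{q\}$.

Moving $\eta_+$ towards $\eta_0$ does not change $\Ch_{\eta_+}$. After a homothety with centre $x$, we may therefore assume that $q$ and $K$ lie in a ball $\Omega$ about $x$ which meets no member of $\cH\setminus\cH_x$.

The polytope $K$ is adapted to $C$. Indeed, suppose that $\Pi(\cS)$ meets $\fa_{\eta_+}$. The set $\Pi(\cS\cap\cH_x)$ is invariant under $V_0$, so it meets $L$. It then contains a vertex, because the arrangement on $L$ is essential. The remaining half-spaces of $\Pi(\cS)$ contain $\Omega$. Consequently $(TM)(C)$ is computed by the complex $M(P_{\ge0})=\bigoplus_\sigma M(C_\sigma)$.

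Each chamber $D=C_\sigma$ meets $\Omega$ and determines a closed region $Y_D$ of the arrangement on $L$. Near $x$, the set $\overline D\cap\fa_{\eta_0}$ is $x+V_0+\rec Y_D$, where $\rec$ denotes the recession cone. Hence
\[
j(D)=j(C)-\dim\rec Y_D .
\]
If $j(C)<j$, all terms of the complex vanish. Suppose that $j(C)=j$. Only the $D$ with $Y_D$ bounded contribute, and for these $Y_D\subseteq K$.

Filter the complex by the integers $n_\sigma$. A component of the differential with $n_\sigma=n_{\sigma'}$ lies in $F_0$, so it equals its symbol. It is therefore $[\sigma:\sigma']$ times the identity if $C_\sigma=C_{\sigma'}$, and zero otherwise. The cells with $C_\sigma=D$ are those of $Y_D\setminus Y'_D$, where $Y'_D$ is the union of the sets $Y_D\cap H$ for $H\in\Sep(C,D)$. So the associated graded complex is the sum of the relative chain complexes
\[
C_\bullet\big(Y_D,Y'_D;M(D)\big).
\]

A member of $\cH_x$ separates $C$ from $D$ exactly when it has $q$ and $D$ on the same side. If $D=C^\dagger$, then $Y'_D$ is the whole boundary of the $j$-dimensional polytope $Y_D$, and the homology is $M(C^\dagger)$ in degree $j$. If $D\ne C^\dagger$, then $q\notin Y_D$, and $Y'_D$ is the set of points at which rays issuing from $q$ leave $Y_D$. Pushing along these rays is a deformation retraction of $Y_D$ onto $Y'_D$, so the homology vanishes. This proves \eqref{e:perv}.

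Now let $X$ be a bounded complex with cohomology in $\cC^+_j$. By \eqref{e:perv}, the hyper-Tor spectral sequence degenerates when $j(C)\le j$. Thus $TX$ has cohomology in $\cC^-_j$, and
\[
H^n(TX)(C)\cong H^{n+j}(X)(C^\dagger)\qquad\text{if }j(C)=j.
\]
In particular, such an $X$ has cohomology in $\cC^+_{j+1}$ if and only if $TX$ has cohomology in $\cC^-_{j+1}$. By induction on $j$, the equivalence $T$ identifies the two filtrations of the derived categories.

An object of $\cC_j^\pm$ is zero in $\cC^\pm_j/\cC^\pm_{j+1}$ exactly when it vanishes on the chambers with $j(D)=j$. The last display therefore says that $T[-j]$ is t-exact on the $j$-th subquotient. So it induces an equivalence of the hearts.
\end{proof}

\section{Divided differences over the integers}\label{s:A}
We construct the chamber categories to which Section~\ref{s:cat} will be applied. We define them by divisibility conditions, in the spirit of \cite{GKV}. The basis theorem below is an integral version of that of \cite[\S3.4]{Liu}.

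\subsection{The category}
Let $\Phi$ be a reduced affine root system on $E$, which may be empty and need not span. Let $\Gamma$ be a group of affine transformations of $E$ which preserves $\Phi$ and contains the reflections $s_\alpha$. Let $X$ be a $\Gamma$-stable lattice of affine functions on $E$, containing $\Phi$ and the constant function $\delta=1$, such that $f-s_\alpha f\in\ZZ\alpha$ for $f\in X$ and $\alpha\in\Phi$.

Let $\ff$ be a real vector space with coordinates $\bc_i$, and put $S=\mathrm{Sym}_\ZZ(X)[\bc_i]$. Let $Z\subseteq S$ be the subring generated by the $\bc_i$ and the constant functions in $X$. Then $S$ is a polynomial ring over $Z$.

Finally, let $\Psi$ be a $\Gamma$-stable family of functions on $\fa$ of the form $\varphi-\bc_i$ with $\varphi\in X$. We assume that their zero loci are locally finite and have finitely many directions. The family $\cH$ consists of one hyperplane for each pair $\pm\alpha\in\Phi$ and one for each $\psi\in\Psi$. Set
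\[
\fd(C,D)=\prod_{\psi\in\Psi,\ \psi(C)<0<\psi(D)}\psi,\qquad \fe(C,D)=\prod_{\alpha\in\Phi,\ \alpha(C)>0>\alpha(D)}\alpha .
\]

Write elements of $S[\Phi^{-1}]\rtimes\Gamma$ as $a=\sum a_ww$. The nil-Hecke ring $\mathbf N$ is the subring generated by $S$, $\Gamma$ and the elements $\vartheta_\alpha=\alpha^{-1}(1-s_\alpha)$. Define
\begin{align*}
\bA(C,D)&=\{a\in\mathbf N:\ a_w\in\fd(wC,D)\,S[\Phi^{-1}]\text{ for all }w\},\\
F_n\bA(C,D)&=\{a\in\bA(C,D):\ a_w=0\text{ whenever }\ell(wC,D)>n\}.
\end{align*}
This is a filtered category, because $\fd(C,D')$ divides $\fd(C,D)\fd(D,D')$ and $\ell$ is a $\Gamma$-invariant metric. Note that $w\in\bA(C,wC)$ and $\fd(C,D)\in\bA(C,D)$.

\subsection{Basis theorem}
\begin{theo}\label{t:basis}
The category $\bA$ is a chamber category, with symbol map
\[
F_n\bA(C,D)\ni a\longmapsto\sum_{\ell(wC,D)=n}a_w\,\frac{\fe(wC,D)}{\fd(wC,D)}\,\tau_{wC,D}\,w .
\]
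\end{theo}
\begin{proof}
Both $\fd$ and $\fe$ are $\Gamma$-equivariant and are multiplicative when distances add up. So the displayed map is injective on $\gr_n$ and respects composition. We must show that its coefficients lie in $S$ and that it is surjective.

If the members of $\cH$ separating $C$ and $D$ reduce to one root hyperplane $\alpha=0$, then $D=s_\alpha C$. More generally, if $\alpha=0$ is one of the hyperplanes separating $C$ and $D$, then
\begin{equation}\label{e:fold}
\ell(s_\alpha C,D)<\ell(C,D).
\end{equation}
Indeed, a generic segment from $C$ to $D$ crosses $\alpha=0$ from a chamber $C'$ to $s_\alpha C'$. Hence $\ell(s_\alpha C,D)\le\ell(C,C')+\ell(s_\alpha C',D)=\ell(C,D)-1$.

Let $\nu$ and $\nu'$ be the alcoves of $\Phi$ determined by $C$ and $D$. We use the standard basis of the nil-Hecke ring and its triangularity for the Bruhat order \cite[\S11.1]{Ku}, in the following form. The ring $\mathbf N$ has a left $S$-basis $(\theta_w)_{w\in\Gamma}$, where $\theta_ww^{-1}$ is the product of the $\vartheta_\alpha$ along a minimal gallery of alcoves from $w\nu$ to $\nu'$. The coefficient of $w$ in $\theta_w$ is $\pm\fe(wC,D)^{-1}$. Every other element of its support is reached from $w$ by steps $v\mapsto s_\alpha v$ in which $\alpha=0$ separates $v\nu$ from $\nu'$.

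By \eqref{e:fold}, each such step decreases $\ell(vC,D)$. Therefore, if $a\in F_n\bA(C,D)$ and $\ell(wC,D)=n$, then $\fe(wC,D)a_w\in S$. The elements of $\Psi$ are primes of the factorial ring $S$ which divide no root. So $\fe(wC,D)a_w$ is divisible by $\fd(wC,D)$ in $S$.

For surjectivity, follow a generic segment from $C$ to $D$. To a crossing of a root hyperplane attach $\vartheta_\alpha$, where $\alpha>0$ before the crossing. To any other crossing $C'\to C''$ attach $\fd(C',C'')$. These elements are morphisms with symbol $\tau$. Their product $t_{C,D}$ has symbol $\tau_{C,D}$.
\end{proof}

The elements $t_{wC,D}\,w$ thus form a left and right $S$-basis of $\bA(C,D)$, compatible with the filtration. Hence, for every homomorphism $Z\to k$, the category $k\bA=k\otimes_Z\bA$ is a chamber category over $kS=k\otimes_ZS$.

\begin{rema}\label{r:coulomb}
Let $G$ be a connected reductive group with maximal torus $T_G$, and let $\bigoplus_iN_i$ be a representation. Take $E=X_*(T_G)_\RR$, let $\Gamma$ be the extended affine Weyl group, and let $\Psi$ consist of the functions $\varphi+n\delta-\bc_i$, for $n\in\ZZ$ and $\varphi$ a weight of $N_i$. Then $\bA$ is the algebraic model of Webster's extended BFN category \cite{We1,We2}. Theorems~\ref{t:equiv} and~\ref{t:perv} apply to it over every ring, whether or not the Coulomb branch has a resolution. Through Webster's dictionary with cylindrical KLRW algebras, which we neither reproduce nor use, Theorem~\ref{t:equiv}(i) gives the assertion of \cite[Conjecture 6.23]{We3} for flavours off the walls.
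\end{rema}

\subsection{The trigonometric DAHA}\label{ss:daha}
From now on, $\Phi$ is the affine root system attached to $R$ in \cite[\S1.1]{Liu}. It consists of the $\alpha+n\delta$ with $\alpha\in R$ indivisible and the $\alpha/2+(n+\frac12)\delta$ with $\alpha\in R$ divisible, for $n\in\ZZ$. In both cases we say that the affine root has the class of $\alpha$ in $R/W$.

Take $\Gamma=\Wa$, the affine Weyl group, and $X=\ZZ\Phi$. Take $\ff=\fP_\RR=\mathrm{Map}(R/W,\RR)$ and
\[
\Psi=\{\psi_\alpha=\alpha-\bc_\alpha:\ \alpha\in\Phi\},
\]
where $\bc_\alpha$ is the coordinate of the class of $\alpha$. The walls are locally finite, since their equations can be scaled to have finitely many linear parts and constant terms in $\frac12\ZZ$.

The algebra $\bH$ is generated over $Z$ by $S$ and by elements $\sigma_\alpha$ indexed by the simple affine roots. The $\sigma_\alpha$ satisfy the Coxeter relations of $\Wa$, and
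\[
\sigma_\alpha f-s_\alpha(f)\sigma_\alpha=\bc_\alpha\,\frac{f-s_\alpha(f)}{\alpha}\qquad(f\in S).
\]
Given $Z\to k$, we put $\bH_c=k\otimes_Z\bH$.

Let $\nu_0$ be the fundamental alcove. For $d\in\fP_\ZZ$, let $\kappa_d$ be the chamber containing $\{d\}\times\nu_0$. Then $\Ch_d=\Wa\kappa_d$, so $\langle\Ch_d\rangle=\langle\kappa_d\rangle$.

The polynomial representation of $\bH$ is given by $\sigma_\alpha\mapsto s_\alpha+\bc_\alpha\vartheta_\alpha$, see \cite[\S3.6]{Liu}. This element lies in $\bA(\kappa_0,\kappa_0)$ and has symbol $-\tau_{s_\alpha\kappa_0,\kappa_0}s_\alpha$. So the products along reduced words map to an $S$-basis, and $\bH\cong\bA(\kappa_0,\kappa_0)$.

The substitution $\bc_*\mapsto\bc_*-d_*\delta$ identifies $\bA(C,D)$ with $\bA(C+d,D+d)$. Therefore $k\bA(\kappa_d,\kappa_d)=\bH_{c-\delta d}$. We define
\[
\bB^{\langle d\rangle}_c=k\bA(\kappa_0,\kappa_d),\qquad\text{so that } T_d=T_{d\leftarrow0}.
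\]
For $k=\CC$ and $\delta=1$, the operators spanning our hom-spaces are those of \cite[\S3.3]{Liu}. Thus $\bB^{\langle d\rangle}_c$ is Liu's bimodule.

\section{Derived equivalences}\label{s:equiv}
This section proves Theorem~\ref{thA}. The points $0$ and $d$ lie on walls, and we have to compare them with generic points.

\subsection{Local categories}\label{ss:local}
Let $x\in\fa_0$. Let $\Phi_x$ be the set of roots vanishing at $x$, and let $W_x$ be the finite group generated by their reflections. Let $\St(x)$ be the set of chambers whose closure contains $x$.

For $C,D\in\St(x)$, let $\bA^x(C,D)\subseteq\bA(C,D)$ consist of the elements supported on $W_x$. The elements $t_{wC,D}w$ with $w\in W_x$ lie in it and form a left and right $S$-basis. In particular, the coefficients of its elements satisfy
\begin{equation}\label{e:div}
a_w\in\fd(wC,D)\,S[\Phi_x^{-1}].
\end{equation}

Fix $\kappa\in\St(x)\cap\Ch_0$ and put $\bH^x=\bA^x(\kappa,\kappa)$. For any chamber $D$, there is an isomorphism of right $\bH^x$-modules
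\begin{equation}\label{e:gate}
\bigoplus_{y}\bA^x(\kappa,x\circ y^{-1}D)\xrightarrow{\ \sim\ }\bA(\kappa,D),\qquad (a_y)\mapsto\sum_y y\,t_{x\circ y^{-1}D,\,y^{-1}D}\,a_y,
\end{equation}
where $y$ runs over representatives of $\Wa/W_x$. Indeed, only hyperplanes through $x$ separate two chambers of $\St(x)$, and none of them separates $x\circ D'$ from $D'$. So on symbols the map sends a basis to a basis.

Let $\kappa^-\in W_x\kappa$ be the chamber opposite to $\kappa$ at $x$. The top degree of $\gr\bA^x(\kappa,\kappa^-)$ is $n_0=\ell(\kappa,\kappa^-)$, and the top piece is $S\tau_{\kappa,\kappa^-}$. Taking its coefficient defines a map of $S$-bimodules
\[
\tr:\bA^x(\kappa,\kappa^-)\to S,\qquad \tr(a)=a_1\,\fe(\kappa,\kappa^-)/\fd(\kappa,\kappa^-).
\]

\begin{lemm}\label{l:pair}
Let $C\in\St(x)$. For $w\in W_x$, let $m_w\in\bA^x(\kappa,C)$ and $b_w\in\bA^x(C,\kappa^-)$ have symbols $\pm\tau_{w\kappa,C}\,w$ and $\pm w^{-1}\tau_{C,w\kappa^-}$. If $W_x$ is ordered by $\ell(w\kappa,C)$, the matrix $(\tr(b_wm_v))$ is triangular with diagonal entries $\pm1$.
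\end{lemm}
\begin{proof}
We have $\ell(C,w\kappa^-)=n_0-\ell(w\kappa,C)$. So $b_wm_v\in F_n$ with $n=n_0-\ell(w\kappa,C)+\ell(v\kappa,C)$, and the trace vanishes if $n<n_0$. If $n=n_0$, the product of the symbols is non-zero only when $\ell(v\kappa,w\kappa^-)=n_0$, that is, when $v=w$. In that case it is $\pm\tau_{\kappa,\kappa^-}$.
\end{proof}

For $C\in\St(x)$, let $\Lambda(C)$ be the quotient of the ring $\bA^x(C,C)$ by the ideal spanned by the composites $C\to\kappa\to C$ in $\bA^x$. It is a finitely generated left $S$-module. If $k\otimes_Z\Lambda(C)=0$, then $C\in\langle\kappa\rangle$ in $k\bA$.

\subsection{Sufficiency}
Let $\ff_d\subseteq\fP_\RR$ be the subspace on which $\bc_*=0$ for every $*$ with $d_*=0$.

\begin{prop}\label{p:morita}
If $C\in\St(x)$ meets $\ff_d\times E$, then $\Lambda(C)[1/|W_d|]=0$.
\end{prop}
\begin{proof}
Let $W'\subseteq W_x$ be generated by the $s_\alpha$ with $\alpha\in\Phi_x$ and $d_\alpha\ne0$. Taking linear parts embeds $W'$ in $W_d$. Let $(\bc)\subset S$ be the ideal generated by the $\bc_*$, and denote reduction of coefficients modulo $(\bc)$ by a bar. The leading coefficients $\fd/\fe$ of our bases have non-zero reductions. So the kernel of reduction on $\bA^x(C,C)$ is $(\bc)\bA^x(C,C)$.

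Let $D,D'\in\St(x)$ meet $\ff_d\times E$. We claim that some morphism in $\bA^x(D,D')$ has symbol $\pm\tau_{D,D'}$ and has reduction supported on $W'$. Join $D$ to $D'$ by a generic segment inside $\ff_d\times E$. There are two kinds of crossings.
\begin{itemize}
\item The segment crosses a single hyperplane $\alpha=0$ or $\psi_\alpha=0$ with $d_\alpha\ne0$. We use the same morphism as in the proof of Theorem~\ref{t:basis}.
\item It crosses $\alpha=0$, $\psi_\alpha=0$ and $\psi_{-\alpha}=0$ together, with $d_\alpha=0$. Choose the sign so that $\alpha>0$ after the crossing. We use $1-\bc_\alpha\vartheta_\alpha$, which is a morphism with symbol $-\tau$ and reduction $1$.
\end{itemize}
The product of these morphisms proves the claim. A segment inside $\fa_0$ gives in the same way an element $u\in\bA^x(\kappa^-,\kappa)$ with $\bar u=1$.

For $w\in W'$, we can therefore choose the $m_w$ and $b_w$ of Lemma~\ref{l:pair} with reductions supported on $W'$. Replacing the $b_w$ by left $S$-linear combinations of them, we may assume that $(\tr(b_wm_v))_{w,v\in W'}$ is the identity matrix. Write
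\[
\bar m_v=\sum_{y\in W'}y\,M_{yv},\qquad \bar b_w=\sum_{y\in W'}B_{wy}\,y^{-1}.
\]
Since $\fd(\kappa,\kappa^-)\equiv\pm\fe(\kappa,\kappa^-)$ modulo $(\bc)$, we have $BM=\pm1$. These are square matrices over a commutative ring, so $MB=\pm1$ as well. Hence
\[
\sum_{w\in W'}\bar m_w\bar u\,\bar b_w=\sum_{y,z\in W'}y\,(MB)_{yz}\,z^{-1}=\pm|W'| .
\]
It follows that $|W'|\Lambda(C)\subseteq(\bc)\Lambda(C)$. Now $\Lambda(C)$ is graded by polynomial degree, and its degrees are bounded below. The graded Nakayama lemma gives $\Lambda(C)[1/|W'|]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}: \textup{(i)} implies \textup{(ii)} and the last assertions]
Restrict $k\bA$ to $\ff_d$ as in \S\ref{ss:def}. Choose $\epsilon\in\ff_d$ such that $(0,\epsilon]$ meets no wall of the restricted arrangement. By Lemma~\ref{l:farkas}(ii), we have $\kappa_0\in\Ch_\epsilon$, and each $C\in\Ch_\epsilon$ lies in $\St(x)$ for some $x\in\fa_0$. Proposition~\ref{p:morita} gives $\langle\Ch_\epsilon\rangle=\langle\kappa_0\rangle$. By translation, $d+\epsilon$ is generic and $\langle\Ch_{d+\epsilon}\rangle=\langle\kappa_d\rangle$.

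Thus $T_d=T_{d+\epsilon\leftarrow\epsilon}$. Theorem~\ref{t:equiv}(i) gives the equivalence and the resolutions. The segment $[\epsilon,d+\epsilon]$ meets the walls in finitely many points. By Theorem~\ref{t:equiv}(ii), $T_d$ is the composite of the wall-crossings at these points, and each of them is perverse by Theorem~\ref{t:perv}.
\end{proof}

\subsection{Necessity}
Condition (ii) of Theorem~\ref{thA} implies (iii). Otherwise, a direct sum of modules with non-zero $\mathrm{Tor}$ in unbounded degrees would be sent to an unbounded complex.

It remains to derive a contradiction from (iii) when $|W_d|$ is not invertible. The algebra and the bimodule are free over $k$, so (iii) passes to residue fields. We may therefore assume that $k$ is a field whose characteristic $p$ divides $|W_d|$. We take $\kappa=\kappa_0$. The following two lemmas then contradict each other.

\begin{lemm}\label{l:fdim}
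If \textup{(iii)} holds, then $k\otimes_Z\Lambda(x\circ\kappa_d)=0$ for every $x\in\{0\}\times\overline{\nu_0}$.
\end{lemm}
\begin{proof}
Put $C=x\circ\kappa_d$, $H=k\bH^x$ and $N=k\bA^x(\kappa,C)$. By \eqref{e:gate}, $\bH_c$ is a free right $H$-module and $N$ is a direct summand of $\bB^{\langle d\rangle}_c$. So $N$ has finite flat dimension over $H$. It is finitely generated and $H$ is noetherian, so its projective dimension is finite.

By Lemma~\ref{l:pair}, the trace identifies $k\bA^x(C,\kappa^-)$ with the dual of the free right $kS$-module $N$. The same lemma, with $\kappa$ in place of $C$, gives isomorphisms of right $H$-modules
\[
\Hom_{kS}(H,kS)\cong k\bA^x(\kappa,\kappa^-)\cong H .
\]
By adjunction, $\Ext^i_H(N,H)\cong\Ext^i_{kS}(N,kS)$. This vanishes for $i>0$, so $N$ is projective. For $i=0$, it shows that every $H$-linear map $N\to H$ is composition with an element of $k\bA^x(C,\kappa)$.

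The dual basis lemma now provides a sum $e$ of composites $C\to\kappa\to C$ with $(e-1)N=0$. Since $\fd(\kappa,C)\in N$, we get $(e-1)f=0$ in $k\bA^x(C,C)$, where $f=\fd(\kappa,C)\fd(C,\kappa)$. The gradients of the roots in $\Phi$ are primitive in the root lattice, so $f\neq0$ in the domain $kS$. As $k\bA^x(C,C)$ is free over $kS$, we conclude that $e=1$.
\end{proof}

\begin{lemm}
There is $x\in\{0\}\times\overline{\nu_0}$ with $k\otimes_Z\Lambda(x\circ\kappa_d)\ne0$.
\end{lemm}
\begin{proof}
Write $C=x\circ\kappa_d$. We shall find $x$ and $\Sigma\subseteq\Phi_x$ with the following properties, where $\fp\subset S$ is the ideal generated by $p$ and the $\psi_\alpha$, $\alpha\in\Sigma$.
\begin{enumerate}[label=(\alph*)]
\item Every chamber of $W_x\kappa$ is separated from $C$ by some $\psi_\alpha$ with $\alpha\in\Sigma$.
\item The ring $S/\fp$ is a polynomial ring over $Z/p$, and $\fp$ contains no element of $\Phi_x$.
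\end{enumerate}

These properties suffice. By (b) and \eqref{e:div}, the map $a\mapsto a_1$ induces a left $S$-linear map $\bA^x(C,C)\to\mathrm{Frac}(S/\fp)$ which sends $1$ to $1$. For $m:\kappa\to C$ and $b:C\to\kappa$ we have
\[
(mb)_1=\sum_{w\in W_x}m_w\,w(b_{w^{-1}}).
\]
The term indexed by $w$ is divisible by $\fd(w\kappa,C)\fd(C,w\kappa)$, which lies in $\fp$ by (a). So the map factors through $\Lambda(C)$, and $\fp$ lies in the support of this finitely generated $S$-module. The support is closed. By (b), the homomorphism $Z\to k$ extends to $S/\fp\to k$. Hence $k\otimes_S\Lambda(C)\ne0$, and so $k\otimes_Z\Lambda(C)\ne0$.

To find $x$ and $\Sigma$, evaluate $\psi_\alpha$ at a point of $\kappa_d$ which lies over $d$ and whose component in $E$ is close to that of $x$. For $\alpha\in\Phi_x$, this shows that the sign of $\psi_\alpha$ on $C$ is that of $-d_\alpha$ if $d_\alpha\ne0$, and that of $\alpha$ on $\nu_0$ if $d_\alpha=0$. On $w\kappa$, the sign of $\psi_\alpha$ is that of $\alpha$ on $w\nu_0$.

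\emph{Case $(R,p)\ne(G_2,3)$.} There is a set $J$ of simple affine roots of type $A_{p-1}$ on which $d$ is non-zero and whose gradients are part of a basis of the root lattice. For $p=2$, take one simple root with $d_\alpha\neq0$. For odd $p$, the set $J$ is found in the finite Dynkin diagram:
\begin{itemize}
\item in simply laced types, the diagram contains $A_{p-1}$ for every prime $p$ dividing $|W|$;
\item in types $B_n$, $C_n$ and $BC_n$, the hypothesis forces $p\le n$ and $d\neq0$ on the roots $\epsilon_i-\epsilon_j$;
\item in type $F_4$ we have $p=3$, and there is an $A_2$ of each root length.
\end{itemize}
Choose $x$ at which exactly the simple roots in $J$ vanish. Let $\Sigma$ consist of $J$ and $-\sum_{\alpha\in J}\alpha$. The $\psi_\alpha$ with $\alpha\in\Sigma$ all have the same sign on $C$, while the elements of $\Sigma$ add up to zero. This gives (a).

Let $\bc_J$ be the common parameter of the roots in $J$. The $\psi_\alpha$ with $\alpha\in\Sigma$ add up to $-p\,\bc_J$, so $\fp$ is generated by $p$ and the $\psi_\alpha$ with $\alpha\in J$. Modulo $\fp$, each root of $\Phi_x$ becomes $m\bc_J$ with $0<|m|<p$. This gives (b).

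\emph{Case $(R,p)=(G_2,3)$.} Let $x$ be the origin. Write the short roots as $\pm a_1,\pm a_2,\pm a_3$ with $a_1+a_2+a_3=0$, so that the long roots are the $a_i-a_j$. We use subscripts $s$ and $l$ for the two classes. The roots $a_1-a_2$, $a_2-a_3$ and $a_3-a_1$ are congruent modulo $3$.

If $d_l\ne0$, let $\Sigma$ consist of these three roots. Then (a) holds as before. Modulo $\fp$ the variable $a_1$ remains free, and the roots become
\[
\pm\bc_l,\qquad \pm a_1,\qquad \pm(a_1-\bc_l),\qquad\pm(a_1+\bc_l).
\]
So (b) holds.

If $d_l=0$, then $d_s\neq0$. Number the $a_i$ so that $a_1-a_2$ and $a_2-a_3$ have the sign of $d_s$ on $\nu_0$, and take $\Sigma=\{a_1-a_2,\ a_2-a_3,\ a_1\}$. On $C$, the first two functions $\psi_\alpha$ have the sign of $d_s$ and the third has the opposite sign. No alcove has this sign pattern, since $3a_1=2(a_1-a_2)+(a_2-a_3)$. So (a) holds. Modulo $\fp$, the roots are those displayed above with $a_1=\bc_s$, so (b) holds.
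\end{proof}

This completes the proof of Theorem~\ref{thA}.

\section{Perversity over the complex numbers}\label{s:perv}
In this section we prove Theorem~\ref{thB}. We take $k=\CC$ and $\delta=1$, and we write $\bA$ and $S$ for their specialisations at $c$. Thus $S$ is the ring of polynomial functions on $E_\CC$.

\subsection{Equivalence inside a $c$-chamber}\label{ss:cch}
For a circuit contained in $\Psi$, scale its function $\mu$ to have rational coefficients, and let $\bar\mu$ be its linear part. The hyperplanes $\bar\mu=0$ with $\bar\mu\ne0$ and $\bar\mu(c)\in\QQ$ form the central arrangement of \cite[\S6.1]{Liu}. Its regions are the $c$-chambers.

For $\lambda\in E_\CC$, the set $\Psi_\lambda=\{\psi\in\Psi:\psi(c,\lambda)=0\}$ is finite. The regions which it cuts out in $\fa$ are called \emph{$\lambda$-clans}. The next lemma extends to arbitrary fibres the case of open facets in \cite[\S6.3]{Liu}.

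\begin{lemm}\label{l:clan}
Suppose that $\re c-\eta$ and $\re c-\eta'$ lie in the same $c$-chamber. Then for every $\lambda$, the same $\lambda$-clans meet $\fa_\eta$ and $\fa_{\eta'}$. Moreover, $\langle\Ch_\eta\rangle=\langle\Ch_{\eta'}\rangle$.
\end{lemm}
\begin{proof}
Suppose that a $\lambda$-clan meets $\fa_\eta$ and misses $\fa_{\eta'}$. Lemma~\ref{l:farkas}(i) gives a circuit in $\Psi_\lambda$ with $\mu(\eta)>0\ge\mu(\eta')$. Since $\mu(c)=0$, we have $\bar\mu(c)\in\QQ$ and $\mu(\xi)=-\bar\mu(\re c-\xi)$ for all $\xi\in\fP_\RR$. This contradicts the hypothesis.

Let $C\in\Ch_\eta$. Let $I\subseteq S$ be the ideal of polynomials which, as endomorphisms of $C$, factor through a finite sum of objects of $\Ch_{\eta'}$. It contains $\fd(C,D)\fd(D,C)$ for every $D\in\Ch_{\eta'}$. Given $\lambda$, the first part provides such a $D$ in the $\lambda$-clan of $C$, and then this product does not vanish at $\lambda$. By the Nullstellensatz, $1\in I$. So $C\in\langle\Ch_{\eta'}\rangle$, and we conclude by symmetry.
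\end{proof}

\subsection{Opposite chambers}
Suppose that $\re c\in U$ and $\re c'\in U'$, and let $e,v$ be as in the definition of opposite chambers. After perturbing and rescaling $v$, we may assume that the points
\[
\eta_0=\re c-e,\qquad \eta_\pm=\eta_0\mp v
\]
satisfy the hypothesis of \S\ref{ss:perv}, with $e+v\in U$ and $e-v\in U'$. Lemma~\ref{l:clan} gives $\langle\Ch_{\eta_+}\rangle=\langle\kappa_0\rangle$ and $\langle\Ch_{\eta_-}\rangle=\langle\kappa_d\rangle$. Hence $T_d=T_{\eta_-\leftarrow\eta_+}$, which is perverse by Theorem~\ref{t:perv}.

Each $D\in\Ch_{\eta_+}$ is the image of an idempotent matrix $e_D$ over $\bH_c$. The value at $D$ of an $\bH_c$-module $M$ is the image of $e_D$ acting on a power of $M$. So $\cC^+_j$ consists of the modules killed by the ideal $\mathbf J_j$ generated by the entries of the $e_D$ with $j(D)<j$. This ideal is idempotent because $e_D^2=e_D$. The ideals $\mathbf J'_j$ are defined in the same way from $\eta_-$.

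Recall that a module is \emph{integrable} if it is finitely generated and $S$ acts locally finitely on it. By \cite[\S1.7, \S6.9]{Liu}, $\Db(\rO_\lambda(\bH_c))$ is the full subcategory of complexes with cohomology in $\rO_\lambda(\bH_c)$, and $T_d$ maps it onto $\Db(\rO_\lambda(\bH_{c'}))$. The last two paragraphs of the proof of Theorem~\ref{t:perv} apply unchanged to these subcategories. This proves the first part of Theorem~\ref{thB}.

\subsection{Supports}
Suppose now that $U'=-U$, and take $e=0$, so that $\eta_0=\re c$. Write $\Wa=Q^\vee\rtimes W$, with $\CC Q^\vee=\CC[T^\vee]$. An integrable module $M$ is finitely generated over $\CC Q^\vee$, and $\supp M$ denotes its support in $T^\vee/W$. The following proposition completes the proof of Theorem~\ref{thB}; the argument for $\bH_{c'}$ is the same.

\begin{prop}
A non-zero integrable $\bH_c$-module $M$ lies in $\cC^+_j$ if and only if $\dim\supp M\le r-j$.
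\end{prop}
\begin{proof}
Put $M(D)=\bA(\kappa_0,D)\otimes_{\bH_c}M$ for every chamber $D$. Each $F_n\bA(\kappa_0,D)$ is finitely generated as a right $S$-module. So $M(D)$ is the sum of its generalised weight spaces $M(D)_\lambda$.

If $D$ and $D'$ lie in the same $\lambda$-clan, the morphisms $\fd(D,D')$ and $\fd(D',D)$ commute with $S$, and their composites do not vanish at $\lambda$. Hence $M(D)_\lambda\cong M(D')_\lambda$. Call a pair $(\lambda,\mathfrak C)$ \emph{occupied} if $\mathfrak C$ is a $\lambda$-clan meeting $\fa_0$ and $M(D)_\lambda\ne0$ for the chambers $D\subseteq\mathfrak C$. Let $\rho$ be the maximum of $\dim\rec(\mathfrak C\cap\fa_0)$ over the occupied pairs. We show that both conditions of the statement are equivalent to $\rho\le r-j$.

By Lemma~\ref{l:clan}, a clan $\mathfrak C$ meets $\fa_0$ if and only if it meets $\fa_{\eta_+}$. For such a clan, $\overline{\mathfrak C}\cap\fa_{\eta_0}$ is the union of the sets $\overline D\cap\fa_{\eta_0}$, where $D\in\Ch_{\eta_+}$ and $D\subseteq\mathfrak C$. Indeed, fix one such chamber $D_0$. Any $x\in\overline{\mathfrak C}\cap\fa_{\eta_0}$ lies in the closure of $x\circ D_0$, which is contained in $\mathfrak C$ and belongs to $\Ch_{\eta_+}$ by Lemma~\ref{l:farkas}(ii).

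All elements of $\Psi_\lambda$ vanish at $(\re c,\re\lambda)\in\fa_{\eta_0}$. So $\overline{\mathfrak C}\cap\fa_{\eta_0}$ is a translate of $\rec(\mathfrak C\cap\fa_0)$. The minimum of $j(D)$ over the chambers $D$ above is therefore $r-\dim\rec(\mathfrak C\cap\fa_0)$. Hence $M\in\cC^+_j$ if and only if $\rho\le r-j$.

It remains to prove that $\rho=\dim\supp M$. Choose a finite-dimensional $S$-stable generating subspace $M_0\subseteq M$, and put $M_n=\sum_{\ell(w)\le n}\sigma_wM_0$. Word length is comparable with the norm on $Q^\vee$. So $\dim M_n$ grows like $n^{\dim\supp M}$.

The weights of $M_n/M_{n-1}$ have the form $w\lambda$, with $\ell(w)=n$ and $\lambda$ a weight of $M_0$. For large $n$, their norms lie between two fixed positive multiples of $n$. It follows that the weight spaces of $M$ are finite-dimensional, and that the sum of those of norm at most $n$ also has dimension of order $n^{\dim\supp M}$.

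On the other hand, the weights of $M$ lie in finitely many $\Wa$-orbits, each with finite stabilisers. We have $M_{w\lambda}\cong M(w^{-1}\kappa_0)_\lambda$, and the dimension of this space depends only on the $\lambda$-clan of $w^{-1}\kappa_0$. For each $\lambda$ there are finitely many clans. The number of alcoves of $\mathfrak C\cap\fa_0$ within distance $n$ of the origin is of order $n^{\dim\rec(\mathfrak C\cap\fa_0)}$. So the same dimension is of order $n^\rho$, and $\rho=\dim\supp M$.
\end{proof}

\begin{rema}
In simply laced types, any two $c$-chambers are equal or antipodal. In the other types, for opposite chambers which are not antipodal, we describe the filtration by the function $j(D)$ and do not identify it with a filtration by supports. For chambers which are not opposite, we assert only the factorisation into perverse equivalences given by Theorem~\ref{thA}.
\end{rema}

\end{document}
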